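\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\ii{\mathrm i}
\DeclareMathOperator{\Tr}{Tr}

\title{HJB equations in infinite dimensions with superquadratic Hamiltonian,
degenerate noise and rough unbounded data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve Hamilton Jacobi Bellman equations in a Hilbert space, with a concave
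Hamiltonian of any polynomial growth, when the transition semigroup regularizes
only along the directions of the noise. The final condition is merely continuous.
For a class of systems that includes the stochastic wave equation, the running
cost and the nonlinear drift are merely measurable. If the Hamiltonian is coercive
and at least quadratic, the costs may grow arbitrarily fast. The solution is
unique, is differentiable along the noise, and gives an optimal feedback. For the
wave equation we obtain the gradient estimate of the linear theory with a constant
independent of the Hamiltonian, and we prove that without concavity this estimate
fails for every superquadratic growth.
\end{abstract}

\section{Introduction}

Our subject is the Hamilton Jacobi Bellman (HJB) equation
\begin{equation}\label{hjb}
\left\{\begin{array}{l}
-\dfrac{\partial v}{\partial t}(t,x)=\mathcal Lv(t,x)+\psi\big(t,x,\nabla^Bv(t,x)\big),
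\qquad t\in[0,T),\ x\in H,\\[2mm]
v(T,x)=\phi(x),
\end{array}\right.
\end{equation}
on a Hilbert space $H$. Here $\mathcal L$ generates the transition semigroup $P_t$
of the Ornstein-Uhlenbeck process $dX=AX\,dt+B\,dW$, the symbol $\nabla^B$ denotes
the derivative along the image of $B$, and
\[
\psi(t,x,z)=h(t,z)+\<G(t,x),z\>+\ell(t,x).
\]
The function $h$ is concave in $z$ and grows at most like $|z|^p$. Equation
\eqref{hjb} belongs to the problem of minimizing
\[
\E\int_t^T\big[\ell(s,X_s)+g(s,u_s)\big]ds+\E\phi(X_T),
\qquad dX_s=\big[AX_s+BG(s,X_s)+Bu_s\big]ds+B\,dW_s ,
\]
over unbounded controls. A cost $g$ of order $|u|^q$ corresponds to the conjugate
exponent $p$, so $h$ is superquadratic when $q<2$. The noise may be degenerate. We
only ask for the partial smoothing property
\begin{equation}\label{smooth-intro}
|\nabla^BP_t\varphi|\le c_0\,t^{-\alpha}\|\varphi\|_\infty,\qquad \alpha<1,
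\end{equation}
in the form of Hypothesis \ref{hyp-lin}. The model is the stochastic wave equation,
for which $\alpha=1/2$ although $P_t$ is not strong Feller.

When $h$ is Lipschitz continuous, \eqref{smooth-intro} and a fixed point argument
solve \eqref{hjb} for bounded continuous data, see \cite{M05}. This argument is no
longer global when $h$ is superlinear, and one needs an a priori bound on
$\nabla^Bv$. In Gozzi \cite{Go}, Briand and Confortola \cite{BC}, and the
superquadratic part of Masiero \cite{M12}, the bound is inherited from Lipschitz
or differentiable data. The closest work to ours is that of Masiero and Richou
\cite{MR}. They solve superquadratic equations under \eqref{smooth-intro} for
locally Lipschitz data of growth $|x|^m$ with $m<q$, and they apply the result to
the wave equation. In \cite{MR13} the same authors ask how far the regularity and
growth assumptions can be relaxed. In finite dimensions, under a commutation
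condition and building on \cite{DHB}, they weaken the regularity of the final
datum, and they leave open that of the generator.

In infinite dimensions, continuous final data have been treated for quadratic
Hamiltonians when $A$ and $B$ commute or $B$ is invertible \cite{M12,M15,ABM}.
Neither holds for the wave equation. Later results for degenerate noise, such as
\cite{AM,BdF}, concern Lipschitz Hamiltonians. For uniformly parabolic equations in
finite dimensions, Lipschitz estimates with rough data are known, see
\cite{PP,CG}. So is well-posedness of
$\partial_tv-\Delta v+|\nabla v|^p=f$, $p>2$, for continuous data that are only
bounded below \cite{BQR}. We know of no published result that gives differentiable
solutions of superquadratic equations in infinite dimensions from data that are not
locally Lipschitz.

We prove that the regularity of the data is not needed and that, for coercive
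Hamiltonians, only their growth from below matters. Theorem \ref{thm-main} gives a
unique $B$-differentiable solution for continuous $\phi$. If $\alpha<3/4$, the
functions $\ell$ and $G$ need only be measurable. For all $\alpha<1$, local
H\"older continuity of order $1/2$ is enough. If $-h$ is of order $|z|^p$ with
$p\ge2$, then $\phi$ and $\ell$ may be arbitrarily large at infinity, even when the
uncontrolled cost is infinite. For $\alpha=1/2$, $G=0$ and bounded data we obtain
\begin{equation}\label{universal}
|\nabla^Bv(t,x)|\le C(c_0)\Big(\frac{\|\phi\|_\infty}{\sqrt{T-t}}
+\sqrt{T-t}\,\|\ell\|_\infty\Big).
\end{equation}
This is the estimate of the linear equation, and the constant does not depend on $h$.

For nondegenerate noise, bounds of this type come from doubling of variables or
from coupling by reflection, see \cite{PP,Co}, and doubling of variables does not
use concavity. One might therefore expect \eqref{universal} for all Hamiltonians.
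Theorem \ref{thm-counter} shows that this is false for the wave equation, even
among Hamiltonians of growth $|z|^{2+\eps}$.

Let us describe the method. We never differentiate the data. Starting from an
optimal trajectory, we displace the initial point by $\pm B\xi$ and bring both
copies back by a null control, which is absorbed in a change of probability. This
is coupling by change of measure, as in \cite{ATW}. The actual control is unchanged,
so its cost produces no error. The two densities cancel at first order, and we get a
one-sided bound on second differences of $v$. Summing over dyadic scales bounds
$\nabla^Bv$ by a small multiple of itself plus the size of the data. Uniqueness
without growth conditions uses an exponential transformation, an idea taken from
\cite{BM,BQR}. The counterexample turns an obstruction to adapted couplings into a
differential game.

Section \ref{sec-prel} contains the assumptions and the notion of solution. In
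Section \ref{sec-fund} we solve the closed loop equation and prove uniqueness.
Section \ref{sec-est} is devoted to the gradient estimates and Section
\ref{sec-sol} to existence. Control problems and the wave equation are treated in
Section \ref{sec-control}, and the counterexample in Section \ref{sec-counter}.

\section{Notations and preliminary results}\label{sec-prel}

\subsection{The linear equation}

The spaces $H$ and $\Xi$ are real separable Hilbert spaces, identified with their
duals. A function $f:H\to\R$ is $B$-differentiable at $x$ if there is
$\nabla^Bf(x)\in\Xi$ such that $\frac{d}{dr}f(x+rB\xi)|_{r=0}=\<\nabla^Bf(x),\xi\>$
for all $\xi\in\Xi$. The letters $c,C$ stand for positive constants that may vary.
We set $Q_\tau=\int_0^\tau e^{sA}BB^*e^{sA^*}ds$.

\begin{hypothesis}\label{hyp-lin}
\begin{enumerate}
\item $A$ generates a strongly continuous semigroup on $H$, $B\in L(\Xi,H)$, and
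$\int_0^Ts^{-2a}\|e^{sA}B\|_{HS}^2\,ds<\infty$ for some $a\in(0,1/2)$.
\item There are $\alpha\in[1/2,1)$ and $c_0>0$ such that, for $0<\tau\le T$,
\[
\operatorname{Im}e^{\tau A}B\subset\operatorname{Im}Q_\tau^{1/2},\qquad
\|Q_\tau^{-1/2}e^{\tau A}B\|\le c_0\tau^{-\alpha}.
\]
\end{enumerate}
\end{hypothesis}

By \cite[Appendix B]{DZ}, point 2 means that for $\xi\in\Xi$ and $\tau\le T$ there
is $k\in L^2(0,\tau;\Xi)$, linear in $\xi$, with
\begin{equation}\label{null}
e^{\tau A}B\xi=\int_0^\tau e^{(\tau-s)A}Bk_s\,ds,\qquad
\|k\|_{L^2}\le c_0\tau^{-\alpha}|\xi|.
\end{equation}
Fix $\omega\ge0$ such that $\|x\|:=\sup_{s\ge0}e^{-\omega s}|e^{sA}x|$ is an
equivalent norm on $H$. Then $\|e^{sA}x\|\le e^{\omega s}\|x\|$. We write
$\cB_R=\{\|x\|\le R\}$.

Consider any stochastic basis with a cylindrical Wiener process $W$ in $\Xi$, and a
progressive $\Xi$-valued process $b$ with $\int_t^T|b_s|ds<\infty$ a.s. The
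\emph{trajectory from $(t,x)$ with drift $b$} is
\[
X_s=e^{(s-t)A}x+\int_t^se^{(s-r)A}Bb_r\,dr+W_A(s),\qquad
W_A(s)=\int_t^se^{(s-r)A}B\,dW_r .
\]
By the factorization method \cite[Chapter 5]{DZ} it is continuous, and
\begin{equation}\label{WA}
\E\sup_{t\le s\le t+\tau}|W_A(s)|^n\le C_n\tau^{an},\qquad n\ge1.
\end{equation}
Let $P_\tau\varphi(x)=\E\varphi(X_\tau)$, where $X$ starts from $(0,x)$ with zero
drift and $\varphi$ is Borel with polynomial growth. By \eqref{null} and the
Cameron-Martin formula, $P_\tau\varphi$ is $B$-differentiable and
$\<\nabla^BP_\tau\varphi(x),\xi\>=\E[\varphi(X_\tau)\int_0^\tau\<k,dW\>]$. Hence
\begin{equation}\label{BEL}
|\nabla^BP_\tau\varphi(x)|\le c_0\tau^{-\alpha}\big(P_\tau[\varphi^2](x)\big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem-ito}
Let $T'\le T$, and let $\varphi(x)$ and $f(s,x)$ be Borel with polynomial growth in
$x$, uniformly in $s$. Set
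$w(t,x)=P_{T'-t}\varphi(x)+\int_t^{T'}P_{s-t}[f(s,\cdot)](x)\,ds$. Along every
trajectory from $(t,x)$, a.s.\ for all $s\in[t,T')$,
\[
w(s,X_s)=w(t,x)-\int_t^sf(r,X_r)\,dr+\int_t^s\<\nabla^Bw(r,X_r),b_r\,dr+dW_r\>.
\]
\end{lemma}

\begin{proof}
By \eqref{BEL}, $w$ can be differentiated under the integral sign. If $f=0$ and
$\varphi=e^{\ii\<\lambda,\cdot\>}$, then
\[
w(s,X_s)=\exp\big(\ii\<\lambda,e^{(T'-s)A}X_s\>-\tfrac12\<Q_{T'-s}\lambda,\lambda\>\big),
\]
and the claim is It\^o's formula for the real semimartingale
$\<\lambda,e^{(T'-s)A}X_s\>$. The stochastic Fubini theorem then gives the case
$\varphi=0$, $f(s,x)=f_0(s)e^{\ii\<\lambda,x\>}$ with $f_0$ bounded.

Suppose that $\varphi_n,f_n$ converge pointwise with a common polynomial bound. By
\eqref{BEL}, $w_n$ and $\nabla^Bw_n$ converge pointwise, and they are uniformly
bounded on $[0,T'']\times\cB_R$ for $T''<T'$. So the left side of the identity
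converges at every point. The right side converges in probability, locally
uniformly in $s$. The monotone class theorem and a truncation finish the proof.
\end{proof}

\subsection{The data and the notion of solution}

\begin{hypothesis}\label{hyp-data}
Let $p>1$, $q=p/(p-1)$ and $0\le m<q$. The maps $h:[0,T]\times\Xi\to\R$,
$G:[0,T]\times H\to\Xi$ and $\ell:[0,T]\times H\to\R$ are Borel, and $\phi:H\to\R$
is continuous. Moreover:
\begin{enumerate}
\item $h(t,\cdot)$ is concave, $h(t,0)=0$ and $|h(t,z)|\le C(1+|z|^p)$;
\item $|G(t,x)|\le C(1+|x|)$, the functions $\ell,\phi$ are bounded on bounded sets,
and $\ell,\phi\ge-C(1+|x|^m)$;
\item for some $\theta\in[0,1]$ with $(2-\theta)\alpha<3/2$, and for every $R$,
\[
|G(t,x)-G(t,x')|+|\ell(t,x)-\ell(t,x')|\le C_R|x-x'|^\theta,\qquad x,x'\in\cB_R.
\]
\end{enumerate}
\end{hypothesis}

If $\alpha<3/4$ we can take $\theta=0$, and \emph{point 3 is void}. The value
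$\theta=1/2$ is always allowed. Hypotheses \ref{hyp-lin} and \ref{hyp-data} are in
force until the end of Section \ref{sec-sol}. For well-posedness we add one of the
following conditions:
\begin{itemize}
\item[(A)] $\ell,\phi\le C(1+|x|^m)$;
\item[(B)] $p\ge2$ and $h(t,z)\le C-c|z|^p$.
\end{itemize}
Condition (A) is the range of growth of \cite{MR}. Condition (B) puts no further
restriction on $\ell$ and $\phi$. In that case $P_t\phi$ may be infinite, so we use
a local form of the variation of constants formula.

\begin{definition}\label{def-sol}
A Borel function $v:[0,T]\times H\to\R$ is a solution of \eqref{hjb} if:
\begin{enumerate}
\item $v$ is bounded on bounded sets, $v\ge-C(1+|x|^m)$, $v(T,\cdot)=\phi$, and $v$
is continuous at every point of $\{T\}\times H$;
\item $v(t,\cdot)$ is $B$-differentiable for $t<T$, and $\nabla^Bv$ is bounded on
$[0,T']\times\cB_R$ for all $T'<T$ and $R>0$;
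\item along every trajectory from every $(t,x)$, with $Z_r=\nabla^Bv(r,X_r)$, a.s.\
for all $s\in[t,T)$,
\begin{equation}\label{ito}
v(s,X_s)=v(t,x)-\int_t^s\psi(r,X_r,Z_r)\,dr+\int_t^s\<Z_r,b_r\,dr+dW_r\>.
\end{equation}
\end{enumerate}
\end{definition}

For $b=0$, \eqref{ito} is the backward stochastic equation associated with
\eqref{hjb}, see \cite{FT}. By Lemma \ref{lem-ito}, a mild solution in the sense of
\cite{MR} is a solution. Since $\ell$ may be discontinuous and $P_t$ need not be
strong Feller, we do not require continuity of $v$ in all directions for $t<T$.

\section{The closed loop equation and the fundamental relation}\label{sec-fund}

Define $g(t,u)=\sup_z\{h(t,z)-\<z,u\>\}\in[0,\infty]$. Then $g(t,u)\ge c|u|^q-C$.
We have $g(t,u)+\<z,u\>\ge h(t,z)$, with equality exactly when $u$ is a
supergradient of $h(t,\cdot)$ at $z$. Let $\gamma(t,z)$ be any Borel choice of a
supergradient, for instance the one of least norm. By concavity,
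$|\gamma(t,z)|\le C(1+|z|^{p-1})$.

An \emph{admissible system} from $(t,x)$ consists of a stochastic basis with a Wiener
process, a progressive process $u$ with $\E\int_t^T|u_s|^qds<\infty$, and a
trajectory $X$ from $(t,x)$ with drift $G(s,X_s)+u_s$. Its cost is
\[
J=\E\int_t^T\big[\ell(s,X_s)+g(s,u_s)\big]ds+\E\phi(X_T).
\]
We omit the arguments of $g$ and $\ell$ when they are clear. Let
$X^*_\sigma=\sup_{t\le s\le\sigma}|X_s|$. If the drift equals $G(s,X_s)+u_s$ up to a
stopping time $\sigma$, Gronwall's lemma gives
\begin{equation}\label{gronwall}
X^*_\sigma\le C\Big(1+|x|+\sup_s|W_A(s)|+\int_t^\sigma|u_s|ds\Big).
\end{equation}
As $m<q$, Young's inequality shows that for every $C'$ there is $C$ with
\begin{equation}\label{young}
C'\,\E(X_\sigma^*)^m\le\frac12\,\E\int_t^\sigma g\,ds+C(1+|x|^m).
\end{equation}
In particular $J$ is well defined and $J\ge-C(1+|x|^m)$. If $v$ is a solution, we
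set $\cD_s=g(s,u_s)+\<Z_s,u_s\>-h(s,Z_s)\ge0$. For $s\le\sigma$, $s<T$, formula
\eqref{ito} becomes
\begin{equation}\label{ident}
v(s,X_s)+\int_t^s(g+\ell)\,dr=v(t,x)+\int_t^s\cD_r\,dr+\int_t^s\<Z_r,dW_r\>.
\end{equation}
Below, $\sigma_n=\inf\{s\ge t:\|X_s\|\ge n\}\wedge(T-1/n)$ for large $n$.

\begin{lemma}\label{lem-loop}
Let $v$ be a solution and $t<T$. From $(t,x)$ there is an admissible system with
$u_s=\gamma(s,\nabla^Bv(s,X_s))$. The law of $X$ is unique.
\end{lemma}

\begin{proof}
Realize $W$ on $\Omega=C([t,T);\R^\N)$ and let $X$ have zero drift. Set
$u_s=\gamma(s,Z_s)$ and $b_s=G(s,X_s)+u_s$, and let $\Lambda$ be the stochastic
exponential of $\int\<b,dW\>$. Since $b$ is bounded up to $\sigma_n$, the measure
$\P_n=\Lambda_{\sigma_n}\P$ is a probability. Under it, $X$ is a trajectory with
drift $b1_{[t,\sigma_n]}$. Take expectations in \eqref{ident}, where $\cD=0$, and
use \eqref{young} with the lower bounds on $v$ and $\ell$. We get
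\[
\tfrac12\,\E_n\int_t^{\sigma_n}g\,ds\le v(t,x)+C(1+|x|^m).
\]
By \eqref{gronwall}, $\E\Lambda_s\ge\P_n(\sigma_n\ge s)\to1$ for each $s<T$. So
$\Lambda$ is a martingale on $[t,T)$. By Kolmogorov's extension theorem it is the
density process of a probability on $\Omega$. Under this probability
$W-\int b\,ds$ is a Wiener process and $\E\int_t^Tg\,ds<\infty$. Hence $u$ is
$q$-integrable, the Wiener process and $X$ extend continuously to $T$, and the
system is admissible. Girsanov's theorem determines the law of any such $X$ up to
$\sigma_n$, and $\sigma_n\to T$.
\end{proof}

We call this system the \emph{closed loop} of $v$. Applying the lemma to $v=0$, with
$\ell=\phi=0$, gives an admissible system with the bounded control
$u_s=\gamma(s,0)$. It satisfies $g(s,u_s)=0$, and we call it the \emph{free system}.

\begin{proposition}\label{prop-fund}
Let $v$ be a solution. Assume either (A) together with $v\le C(1+|x|^m)$, or (B).
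Then every admissible system from $(t,x)$ satisfies
\begin{equation}\label{fund}
J=v(t,x)+\E\int_t^T\cD_s\,ds .
\end{equation}
In particular $v(t,x)=\min J$, and there is at most one such solution.
\end{proposition}

\begin{proof}
Take expectations in \eqref{ident} at $\sigma_n$. We have
$v(\sigma_n,X_{\sigma_n})\to\phi(X_T)$, and $X_T^*\in L^q$ by \eqref{gronwall}.
Fatou's lemma gives ``$\le$'' in \eqref{fund}. In the first case, dominated and
monotone convergence give equality.

Assume (B). We may suppose $J<\infty$, so that $\E\int_t^Tg\,ds<\infty$. Since
$g\ge0$, we have $c|Z|^p-C\le-h(s,Z)\le\cD+|Z||u|$. Young's inequality and $p\ge2$
give a constant $C_1$ with
\[
|Z_s|^2\le C_1\big(1+g(s,u_s)+\cD_s\big).
\]
For $\eps\in(0,1)$ set
\[
S_s=v(s,X_s)+\int_t^s\big[\ell+g+\eps(1+g)-(1-\eps)\cD_r\big]dr .
\]
By \eqref{ident}, $dS=\eps(1+g+\cD)\,ds+\<Z,dW\>$. With $\lambda=2\eps/C_1$, the
process $e^{-\lambda S}$ is therefore a positive local supermartingale on $[t,T)$.
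Fatou's lemma gives $\E e^{-\lambda S_T}\le e^{-\lambda v(t,x)}$, and by Jensen's
inequality
\[
v(t,x)\le\E S_T=J+\eps\,\E\int_t^T(1+g)\,ds-(1-\eps)\,\E\int_t^T\cD_s\,ds .
\]
Letting $\eps\to0$ proves \eqref{fund}. The minimum is attained by the closed loop,
for which $\cD=0$.
\end{proof}

\section{Estimates on the $B$-derivative}\label{sec-est}

We first show that the closed loop moves little in a short time, whatever the size
of $\nabla^Bv$. Set $\beta=\min(a,1/p)$.

\begin{lemma}\label{lem-exit}
Let $v$ be a solution, with $|v|,|\ell|,|G|\le K$ on $[0,T]\times\cB_R$. Let $X$ be
the closed loop or the free trajectory from $(t,x)$, $x\in\cB_R$. Let
$t+\tau\le T$ and $\sigma=\inf\{s\ge t:\|X_s\|\ge R\}\wedge(t+\tau)$. Then
\[
\E\sup_{t\le s\le\sigma}\|X_s-e^{(s-t)A}x\|^n\le C_n\tau^{\beta n},\qquad n\in\N,
\]
where $C_n$ depends only on $n,A,B,a,T,K,p$ and the growth constant of $h$.
\end{lemma}

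\begin{proof}
By monotone convergence we may assume $t+\tau<T$. Let
$I_s=\int_t^{s\wedge\sigma}g\,dr$. For every stopping time $S$ we have
$\E[I_T-I_S\,|\,\mathcal F_S]\le(2+T)K$. For the closed loop this follows from
\eqref{ident}, and for the free system $I=0$. The energy inequality
\cite[Chapter VI]{DM} then gives $\E I_T^n\le n!\,((2+T)K)^n$. By H\"older's
inequality, $\int_t^\sigma|u_s|ds\le C\tau^{1/p}(1+I_T)$. We conclude by
\eqref{WA}.
\end{proof}

The next lemma is the central step. Let $v$ be a solution and $(X,u)$ its closed
loop from $(t,x)$. Let $t+\tau<T$, and let $\xi\in\Xi$ satisfy
\[
\delta:=c_0\tau^{-\alpha}|\xi|\le1 .
\]
Take $k$ from \eqref{null}, translated to $[t,t+\tau]$ and extended by zero, and set
\[
\eta_s=e^{(s-t)A}B\xi-\int_t^se^{(s-r)A}Bk_r\,dr,\qquad X^\pm=X\pm\eta .
\]
Then $\eta_{t+\tau}=0$ and $\|\eta_s\|\le C(|\xi|+\delta\sqrt\tau)$.

\begin{lemma}\label{lem-second}
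Let $\sigma\le t+\tau$ be a stopping time. Suppose that up to $\sigma$, along $X$
and $X^\pm$, the functions $\ell$ and $G$ are bounded, $|v|\le K$,
$|\nabla^Bv|\le M$, and
\[
|\ell(s,X^\pm_s)-\ell(s,X_s)|\le\Delta_\ell,\qquad
|G(s,X_s^\pm)-G(s,X_s)|\le\Delta_G .
\]
Then
\begin{multline*}
v(t,x+B\xi)+v(t,x-B\xi)-2v(t,x)\\
\le2\delta^2\sqrt\tau\,M+2\tau(\Delta_\ell+M\Delta_G)+7K\,\P(\sigma<t+\tau)^{1/2}.
\end{multline*}
\end{lemma}

\begin{proof}
Let $N=\int_t^\sigma\<Z,dW\>$, so that $\E N=0$ and $\E N^2\le\tau M^2$. By
\eqref{ident},
\begin{equation}\label{opt}
v(\sigma,X_\sigma)+\int_t^\sigma\big[g(s,u_s)+\ell(s,X_s)\big]ds=v(t,x)+N .
\end{equation}
Set $b_s=G(s,X_s)+u_s$. Then $X^\pm$ is the trajectory from $(t,x\pm B\xi)$ with
drift $b\mp k$. Let
\[
L^\pm=\exp\Big(\pm\int_t^{t+\tau}\<k_s,dW_s\>-\tfrac12\|k\|_{L^2}^2\Big).
\]
Under $L^\pm\P$, the process $W\mp\int k\,ds$ is a Wiener process. With
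$Z_s^\pm=\nabla^Bv(s,X_s^\pm)$, the definition of $g$ gives
\[
\<Z_s^\pm,b_s\>-\psi(s,X_s^\pm,Z_s^\pm)\ge-g(s,u_s)-\ell(s,X_s)-\Delta_\ell-M\Delta_G .
\]
Apply \eqref{ito} to $X^\pm$ and take expectations under $L^\pm\P$. Using
\eqref{opt}, we obtain
\[
v(t,x\pm B\xi)\le v(t,x)+\E[L^\pm N]+\tau(\Delta_\ell+M\Delta_G)
+\E\big[L^\pm\big(v(\sigma,X_\sigma^\pm)-v(\sigma,X_\sigma)\big)\big].
\]
The last difference vanishes when $\sigma=t+\tau$, and $\E(L^\pm)^2\le e$. So the
last term is at most $2\sqrt e\,K\,\P(\sigma<t+\tau)^{1/2}$. Finally,
\[
\E(L^++L^--2)^2=4\big(\cosh\|k\|_{L^2}^2-1\big)\le4\delta^4 .
\]
Hence $\E[(L^++L^-)N]=\E[(L^++L^--2)N]\le2\delta^2\sqrt\tau M$. Adding the two
inequalities proves the lemma.
\end{proof}

To pass from second differences to derivatives we use a telescoping sum. If
$\varphi$ is differentiable at $0$ and $r_j=2^{-j}r_0$, then
\begin{equation}\label{dyadic}
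-\varphi'(0)=\frac{\varphi(0)-\varphi(2r_0)}{2r_0}
+\sum_{j\ge0}\frac{\varphi(2r_j)-2\varphi(r_j)+\varphi(0)}{2r_j}.
\end{equation}
We apply it to $\varphi(r)=v(t,x+rBe)$ with $|e|=1$. Since $e$ is arbitrary, an
upper bound on the right side bounds $|\nabla^Bv(t,x)|$.

\begin{theorem}\label{thm-interior}
Let $v$ be a solution, $T'<T$ and $R>0$. Suppose that $K$ bounds $|v|,|\ell|,|G|$ on
$[0,T]\times\cB_{R+1}$, as well as the constant $C_{R+1}$ of Hypothesis
\ref{hyp-data}. Then $|\nabla^Bv|\le C$ on $[0,T']\times\cB_R$, where $C$ depends only
on $K,R,T',T,p,\theta$, the growth constant of $h$ and the objects in Hypothesis
\ref{hyp-lin}.
\end{theorem}

\begin{proof}
Define $\nu>0$ and $\kappa>\alpha$ by
\[
2\nu=\tfrac32-(2-\theta)\alpha,\qquad\kappa=2\alpha-\tfrac12+\nu,
\qquad\text{so that}\quad\kappa+\nu=1+\theta\alpha .
\]
For $\lambda\in[0,1]$ let
$O_\lambda=[0,T'+\lambda(T-T')/2]\times\cB_{R+\lambda}$, and let
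$M(\lambda)=\sup_{O_\lambda}|\nabla^Bv|$, which is finite. Fix $\rho>0$ with
$\lambda+3\rho\le1$, a point $(t,x)\in O_\lambda$ and a unit vector $e$. Write
$M'=M(\lambda+3\rho)$.

Let $\tau\le\tau_0:=\eps\rho^{2/\beta}$ and $r=\tau^\kappa$. We use Lemma
\ref{lem-second} at the point $(t,x+rBe)$, with $\xi=re$ and
\[
\sigma=\inf\{s\ge t:\|X_s\|\ge R+\lambda+2\rho\}\wedge(t+\tau).
\]
If $\eps\le1$ is small enough, independently of $\lambda$ and $\rho$, then
\[
\delta=c_0\tau^{\kappa-\alpha}\le1,\quad\|\eta_s\|\le C\tau^\alpha\le\rho,\quad
\tau\le\rho(T-T'),\quad(e^{\omega\tau}-1)(R+1)\le\rho/2 .
\]
So $(s,X_s)$ and $(s,X_s^\pm)$ stay in $O_{\lambda+3\rho}$ up to $\sigma$, and we
can take $\Delta_\ell=\Delta_G=C\tau^{\theta\alpha}$. Also
$\|e^{(s-t)A}(x+rBe)\|\le R+\lambda+3\rho/2$ for $s\le t+\tau$. Since
$\tau^{\beta/2}\le\rho$, Lemma \ref{lem-exit} with $n$ large gives
\[
\P(\sigma<t+\tau)\le C_n(2\tau^\beta/\rho)^n\le C\tau^{2(\kappa+\nu)} .
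\]
Finally $\delta^2\sqrt\tau=c_0^2\tau^{\kappa+\nu}$. Thus all three terms in Lemma
\ref{lem-second} are of order $\tau^{\kappa+\nu}$, and
\[
\varphi(2r)-2\varphi(r)+\varphi(0)\le C(1+M')\,r^{1+\nu/\kappa},
\qquad 0<r\le r_0:=\tau_0^\kappa .
\]
By \eqref{dyadic}, with $C$ independent of $\eps,\lambda,\rho$,
\[
M(\lambda)\le K\eps^{-\kappa}\rho^{-2\kappa/\beta}+C\eps^\nu\big(1+M(\lambda+3\rho)\big).
\]
Choose $\eps$ so small that also $C\eps^\nu\le\frac12\,2^{-2\kappa/\beta}$. Iterate
with $\lambda_j=1-2^{-j}$ and $3\rho_j=2^{-j-1}$. The resulting series converges,
and the remainder tends to zero because $M(1)<\infty$. This bounds $M(0)$.
\end{proof}

\begin{proposition}\label{prop-universal}
Let $\alpha=1/2$ and $G=0$, and let $\phi$ and $\ell$ be bounded. Let $v$ be a
bounded solution such that $\sqrt{T-t}\,|\nabla^Bv(t,x)|$ is bounded. Then
\eqref{universal} holds, with a constant depending only on $c_0$.
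\end{proposition}

\begin{proof}
Fix $t_0<T$ and set
\[
K=\|\phi\|_\infty+(T-t_0)\|\ell\|_\infty,\qquad
M=\sup_{t_0\le t<T,\ x\in H}\sqrt{T-t}\,|\nabla^Bv(t,x)| .
\]
For $t\ge t_0$ we have $|v|\le K$. Indeed $v=\min J$ by Proposition \ref{prop-fund},
$g\ge0$, and $g=0$ for the free system. For such $t$, and $\eps\le1/c_0$, take
\[
\tau_0=(T-t)/2,\qquad\tau_j=2^{-3j/2}\tau_0,\qquad r_j=\eps2^{-j}\sqrt{\tau_0}.
\]
On $[t,t+\tau_0]\times H$ we have $|\nabla^Bv|\le M/\sqrt{\tau_0}$. Lemma
\ref{lem-second}, with $\sigma=t+\tau_j$ and $\delta=c_0\eps2^{-j/4}$, gives
\[
\frac{\varphi(2r_j)-2\varphi(r_j)+\varphi(0)}{2r_j}
\le c_0^2\eps\,2^{-j/4}\frac{M}{\sqrt{\tau_0}}
+\frac2\eps\,2^{-j/2}\sqrt{\tau_0}\,\|\ell\|_\infty .
\]
By \eqref{dyadic}, $M\le10c_0^2\eps M+10K/\eps$. Choose $\eps$ with
$10c_0^2\eps\le1/2$. Then $M\le20K/\eps$, which implies \eqref{universal} at $t_0$.
\end{proof}

\section{Solution of the HJB equation with rough data}\label{sec-sol}

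\begin{lemma}\label{lem-stab}
Let $(h_n,G_n,\ell_n,\phi_n)$ satisfy Hypothesis \ref{hyp-data} with bounds uniform
in $n$, and converge pointwise to $(h,G,\ell,\phi)$. Assume that the $\phi_n$ are
equicontinuous at each point. Let $v_n$ be corresponding solutions, uniformly
bounded on bounded sets and uniformly bounded below by $-C(1+|x|^m)$. If $v_n\to v$
pointwise, then $v$ is a solution and $\nabla^Bv_n\to\nabla^Bv$ pointwise on
$[0,T)\times H$.
\end{lemma}

\begin{proof}
\emph{Derivatives.} Fix $t<T'<T$ and $R$. Write $v_\infty=v$ and
$\bar v_n=v_n1_{\cB_{R+2}}$. By Theorem \ref{thm-interior}, the functions
$\psi_n(\cdot,\cdot,\nabla^Bv_n)$ are uniformly bounded on
$[0,T']\times\cB_{R+2}$. By \eqref{WA}, a trajectory with zero drift that starts in
$\cB_{R+1}$ increases its norm by $1$ within time $\tau$ with probability at most
$C\tau^2$. Stopping \eqref{ito} at the exit from $\cB_{R+2}$, we get
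\begin{equation}\label{local}
|v_n(s,y)-P_\tau[\bar v_n(s+\tau,\cdot)](y)|\le C\tau,\qquad
y\in\cB_{R+1},\ s+\tau\le T' .
\end{equation}
This passes to $n=\infty$. Let $\tau_j=2^{-j}(T'-t)$ and
$w_{n,j}=P_{\tau_j}[\bar v_n(t+\tau_j,\cdot)]$. Then
\[
w_{n,j+1}-w_{n,j}=P_{\tau_{j+1}}f,\qquad
f=\bar v_n(t+\tau_{j+1},\cdot)-P_{\tau_{j+1}}[\bar v_n(t+\tau_j,\cdot)] .
\]
We have $|f|\le C$ everywhere, and $|f|\le C\tau_j$ on $\cB_{R+1}$ by \eqref{local}.
Hence $P_{\tau_{j+1}}[f^2]\le C\tau_j^2$ on $\cB_R$, and by \eqref{BEL}
\[
|\nabla^Bw_{n,j+1}-\nabla^Bw_{n,j}|\le C\tau_j^{1-\alpha}\quad\text{on }\cB_R .
\]
So $w_{n,j}\to v_n(t,\cdot)$ as $j\to\infty$, and the $B$-derivatives converge
uniformly on $\cB_R$ and in $n\le\infty$. In particular $v(t,\cdot)$ is
$B$-differentiable in the interior of $\cB_R$. For fixed $j$, \eqref{BEL} gives
$\nabla^Bw_{n,j}\to\nabla^Bw_{\infty,j}$ pointwise, in the norm of $\Xi$. Therefore
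$\nabla^Bv_n\to\nabla^Bv$ pointwise. The $h_n$ are uniformly Lipschitz on balls, by
concavity. So \eqref{ito} passes to the limit as in Lemma \ref{lem-ito}.

\emph{Final condition.} Fix $x$ and $R=\|x\|+1$. Start from $(t,y)$ close to
$(T,x)$, and let $\sigma$ be as in Lemma \ref{lem-exit} with $\tau=T-t$. Consider
$v_n(s,X_s)+\int_t^s\ell_n\,dr$, stopped at $\sigma$. It is bounded and continuous
on $[t,T]$. By \eqref{ident} it is a supermartingale for the closed loop of $v_n$
and a submartingale for the free system. Hence, taking the maximum over these two
systems,
\[
|v_n(t,y)-\phi_n(x)|\le C(T-t)+\max\E|v_n(\sigma,X_\sigma)-\phi_n(x)| .
\]
Let $(t,y)\to(T,x)$. By Lemma \ref{lem-exit}, $\P(\sigma<T)\to0$ and $X_\sigma\to x$
in probability, uniformly in $n$. By equicontinuity the right side tends to zero
uniformly in $n$. So $v$ is continuous at $(T,x)$.
\end{proof}

We can now prove the main result.

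\begin{theorem}\label{thm-main}
Assume Hypotheses \ref{hyp-lin} and \ref{hyp-data}.
\begin{enumerate}
\item Under (A), equation \eqref{hjb} has exactly one solution with
$|v|\le C(1+|x|^m)$. Under (B), it has exactly one solution. In both cases
$v(t,x)=\min J$, and the closed loop is optimal.
\item If in addition $\phi$ and $\ell$ have polynomial growth, then so has $v$, and
\[
v(t,x)=P_{T-t}\phi(x)+\int_t^TP_{s-t}\big[\psi(s,\cdot,\nabla^Bv(s,\cdot))\big](x)\,ds
\]
for all $(t,x)$, with absolutely convergent integrals.
\item If $\alpha=1/2$, $G=0$ and $\phi,\ell$ are bounded, then \eqref{universal}
holds with a constant depending only on $c_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Uniqueness and optimality are in Proposition \ref{prop-fund}. We construct the
solution in four steps. By the same proposition, a bounded solution with bounded
$\phi,\ell$ equals $\min J$, and so it is bounded by
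$K=\|\phi\|_\infty+T\|\ell\|_\infty$.

\emph{Step 1: $h$ Lipschitz in $z$, and $G,\ell,\phi$ bounded.} Consider Borel maps
$\zeta:[0,T)\times H\to\Xi$, with the norm
$\sup e^{-\lambda(T-t)}(T-t)^\alpha|\zeta(t,x)|$. Set
\[
v^\zeta(t,\cdot)=P_{T-t}\phi+\int_t^TP_{s-t}[\psi(s,\cdot,\zeta(s,\cdot))]\,ds .
\]
By \eqref{BEL}, the map $\zeta\mapsto\nabla^Bv^\zeta$ has Lipschitz constant at most
\[
C\sup_{t<T}\,(T-t)^\alpha\int_t^Te^{-\lambda(s-t)}(s-t)^{-\alpha}(T-s)^{-\alpha}ds ,
\]
which tends to $0$ as $\lambda\to\infty$. So it has a fixed point $\zeta$, as in
\cite{M05}. The function $v=v^\zeta$ is bounded, and
$|\nabla^Bv|\le C(T-t)^{-\alpha}$. It is continuous at the points of
$\{T\}\times H$, because $|v(t,\cdot)-P_{T-t}\phi|\le C(T-t)^{1-\alpha}$. The
semigroup law and Lemma \ref{lem-ito}, for each $T'<T$, give \eqref{ito}.

\emph{Step 2: general $G$.} Let $G_j$ be the projection of $G$ on the ball of radius
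$j$ of $\Xi$, and let $v_j$ be given by Step 1. For $i,j$ large, $G_i=G_j$ on
$[0,T]\times\cB_R$. Follow the closed loop of $v_i$ from $(t,x)$ until it leaves
$\cB_R$. By \eqref{ident}, $(v_j-v_i)(s,X_s)$ is a bounded submartingale up to that
time, and $v_j-v_i=0$ at $T$. The control is bounded by the Lipschitz constant of
$h$, so \eqref{gronwall} gives
\[
(v_j-v_i)(t,x)\le2K\,\P\big(\sup_s\|X_s\|\ge R\big)\le C(1+|x|)/R .
\]
By symmetry $v_j$ converges pointwise, and Lemma \ref{lem-stab} applies.

\emph{Step 3: general $h$.} For $n\ge\sup_t|\gamma(t,0)|$ let
$h_n(t,z)=\sup_{z'}\{h(t,z')-n|z-z'|\}$. These functions are concave and Lipschitz,
they satisfy $h\le h_n\le\<\gamma(t,0),z\>$, and they decrease to $h$. The
corresponding costs $g_n$ decrease. Hence so do the solutions $v_n=\min J$ of
Step 2. Since $|v_n|\le K$, Lemma \ref{lem-stab} applies. Under the assumptions of
point 3, each $v_n$ satisfies \eqref{universal} by Step 1 and Proposition
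\ref{prop-universal}. Letting $n\to\infty$ proves point 3.

\emph{Step 4: general $\phi$ and $\ell$.} Truncate both functions from above at $j$
and from below at $-i$. The solutions $v_{ij}$ of Step 3 decrease in $i$ and
increase in $j$. By \eqref{young},
\[
-C(1+|x|^m)\le v_{ij}\le(1+T)j ,
\]
with $C$ independent of $i,j$. By Lemma \ref{lem-stab}, $v_j=\lim_iv_{ij}$ is a
solution with data $\phi\wedge j$ and $\ell\wedge j$. A last application of the
lemma will give the solution $v=\lim_jv_j$, once we have an upper bound independent
of $j$.

Under (A), Proposition \ref{prop-fund} and the free system give
$v_j\le C(1+|x|^m)$. Under (B), there is $\lambda>0$ with
\[
-h(s,z)-\<G(s,y),z\>+C(1+|y|^2)\ge\tfrac\lambda2|z|^2 .
\]
Let $X$ have zero drift and set
$S_s=v_j(s,X_s)+\int_t^s[\ell+C(1+|X_r|^2)]dr$. By \eqref{ito}, $e^{-\lambda S}$ is
a positive local supermartingale. Therefore
\begin{equation}\label{upper}
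v_j(t,x)\le-\frac1\lambda\log\E\exp\Big(-\lambda\phi(X_T)
-\lambda\int_t^T\big[\ell(s,X_s)+C(1+|X_s|^2)\big]ds\Big).
\end{equation}
For $x$ in a bounded set, $X$ stays in a fixed ball with probability at least $1/2$.
So the right side is bounded above on bounded sets. This proves point 1.

\emph{Step 5: point 2.} Polynomial growth of $v$ follows from Step 4, with Jensen's
inequality in \eqref{upper}. Let $X$ have zero drift, and set $Y_s=v(s,X_s)$,
$\psi_s=\psi(s,X_s,Z_s)$ and $N=\int\<Z,dW\>$. Since $h(s,z)\le C|z|$, there is a
random variable $\Theta$, with all moments finite, such that $|Y_s|\le\Theta$ and
$\psi_s\le\Theta(1+|Z_s|)$. Write $|\psi_s|=-\psi_s+2\psi_s^+$. Then \eqref{ito}
gives
\[
\int_t^{\sigma_n}|\psi_s|ds\le|N_{\sigma_n}|+C\Theta\big(1+\<N\>_{\sigma_n}^{1/2}\big).
\]
By It\^o's formula for $Y^2$,
\[
\E\<N\>_{\sigma_n}\le\E\Theta^2+2\E\Big[\Theta\int_t^{\sigma_n}|\psi_s|ds\Big]
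\le C+C\big(\E\<N\>_{\sigma_n}\big)^{1/2}.
\]
Hence $\E\int_t^T(|Z_s|^2+|\psi_s|)ds<\infty$. We can now let $s\to T$ in
\eqref{ito} and take expectations.
\end{proof}

\section{Application to control}\label{sec-control}

\subsection{Optimal feedbacks for general control sets}

The cost of the control need not be convex. Following \cite{MR}, let $\mathcal K$ be
a nonempty closed subset of a separable Banach space. Let $R:\mathcal K\to\Xi$ and
$g_0:\mathcal K\to[0,\infty)$ be Borel, with
\[
|R(u)|\le C(1+|u|),\qquad g_0(u)\ge c|u|^q-C,\qquad\inf_{\mathcal K}g_0=0 .
\]
The last condition is only a normalization. In the weak formulation, over
$q$-integrable $\mathcal K$-valued controls, we minimize
\[
J_0=\E\int_t^T[\ell(s,X_s)+g_0(u_s)]ds+\E\phi(X_T),\quad
dX_s=[AX_s+BG(s,X_s)+BR(u_s)]ds+B\,dW_s .
\]
The Hamiltonian $h(z)=\inf_{u\in\mathcal K}\{g_0(u)+\<z,R(u)\>\}$ satisfies point 1
of Hypothesis \ref{hyp-data}.

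\begin{theorem}\label{thm-control}
Assume Hypotheses \ref{hyp-lin} and \ref{hyp-data}, and (A) or (B). Let $v$ be given
by Theorem \ref{thm-main}. Then $J_0\ge v(t,x)$. Equality holds if and only if
$u_s$ attains the infimum defining $h(\nabla^Bv(s,X_s))$, $ds\otimes d\P$-a.e. If
the infimum is attained at $\hat u(z)$ for a Borel map $\hat u$, then the closed loop
equation with $u_s=\hat u(\nabla^Bv(s,X_s))$ has an admissible weak solution. This
solution is unique in law and optimal.
\end{theorem}

\begin{proof}
We have $g(R(u))\le g_0(u)$. Apply \eqref{fund} to the control $R(u_s)$ and add
$\E\int_t^T[g_0(u_s)-g(R(u_s))]ds$ to both sides. This gives
\[
J_0=v(t,x)+\E\int_t^T\big[g_0(u_s)+\<Z_s,R(u_s)\>-h(Z_s)\big]ds ,
\]
which proves the first two claims. The map $\gamma=R\circ\hat u$ is a supergradient
of $h$, and $g\circ\gamma=g_0\circ\hat u$. So Lemma \ref{lem-loop} gives a closed
loop with $\E\int_t^Tg_0(u_s)ds<\infty$. It is therefore admissible and optimal.
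\end{proof}

\subsection{The controlled wave equation}\label{sec-wave}

On $(0,1)$, with Dirichlet conditions and space-time white noise, consider
\[
\frac{\partial^2y}{\partial s^2}=\Delta y+f(\cdot,y)+u+\dot W .
\]
The function $f$ is Borel, with $|f(\cdot,y)|\le C(1+|y|)$. Set
$H=L^2(0,1)\oplus H^{-1}(0,1)$ and $\Xi=L^2(0,1)$, and
\[
A(y,y')=(y',\Delta y),\qquad B\xi=(0,\xi),\qquad G(y,y')=f(\cdot,y(\cdot)).
\]
The operator $B$ is Hilbert-Schmidt, which gives point 1 of Hypothesis
\ref{hyp-lin}. Point 2 holds with $\alpha=1/2$, see \cite{M05}. Here is a direct
check. Let $e_n=\sqrt2\sin(\pi n\,\cdot)$, and let $\chi$ be smooth with $\chi(0)=1$
and $\chi=0$ near $1$. The function $y_n(s)=\chi(s/\tau)\sin(\pi ns)/(\pi n)$ joins
position and velocity $(0,1)$ to $(0,0)$ in time $\tau$. Moreover
$|y_n''+\pi^2n^2y_n|\le C/\tau$ uniformly in $n$. This gives \eqref{null} mode by
mode.

Theorems \ref{thm-main} and \ref{thm-control} thus apply with $\theta=0$. Take the
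cost $|u|_{L^2}^q$ with $1<q\le2$, so that (B) holds. Then there is an optimal
feedback for every Borel $\ell$ and every continuous $\phi$ that are bounded below
and bounded on bounded sets. For instance, the running cost may be the time spent
outside a Borel target set. The final cost may be $|y|_{L^2}^2$, which is outside the
range of \cite{MR}, or $\exp(|y|_{L^2}^4)$. A restriction from below is necessary: for
$f=\ell=0$ and $\phi=-|y|_{L^2}^m$ with $m>q$, large deterministic controls give
$\inf J=-\infty$.

\section{Failure of the estimate for non concave Hamiltonians}\label{sec-counter}

In this section $A$ and $B$ are those of the wave equation, and $G=\ell=0$. For
concave $h$ and $0\le\phi\le1$, estimate \eqref{universal} gives
$|v(0,B\xi)-v(0,0)|\le C|\xi|/\sqrt T$. Without concavity there is no such bound,
with any modulus of continuity.

\begin{theorem}\label{thm-counter}
There is an absolute constant $c_*>0$ with the following property. For all $l>1$ and
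$\eps>0$ there exist $T\in(0,1]$, a Lipschitz function $\phi:H\to[0,1]$, and a
continuous function $h:[0,T]\times\Xi\to\R$, globally Lipschitz in $z$, with
\[
h(t,0)=0,\qquad|h(t,z)-h(t,z')|\le(|z|^l+|z'|^l)|z-z'| ,
\]
such that the mild solution of \eqref{hjb} satisfies
\[
v(0,B\xi)-v(0,0)\ge c_*\qquad\text{for some }\xi\text{ with }|\xi|\le\eps\sqrt T .
\]
\end{theorem}

We first pass to rotating coordinates. For $x=(y,y')$ set
$D_n=e^{-\ii\pi nt}(\<y',e_n\>+\ii\pi n\<y,e_n\>)$. Along a trajectory,
$dD_n=e^{-\ii\pi nt}\<e_n,b\,dt+dW\>$. For a finite set $I$ of modes, view $\C^I$ as
a real Euclidean space, and define $E_t:\R^I\to\C^I$ by
$(E_tw)_n=e^{-\ii\pi nt}w_n$. If the data involve only these modes, then
$v(t,x)=V(t,D)$, where $V$ is the mild solution of
\begin{equation}\label{rot}
\partial_tV+\tfrac12\Tr(E_t^*\nabla^2V\,E_t)+h(t,E_t^*\nabla V)=0 .
\end{equation}
At $t=0$, the point $B\xi$ corresponds to the real vector $D=(\<\xi,e_n\>)_{n\in I}$.

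Step 1 in the proof of Theorem \ref{thm-main} does not use concavity. It solves
\eqref{rot} for every $h$ that is Lipschitz in $z$ with $h(t,0)=0$. Linearization in
\eqref{ito} and Girsanov's theorem give the comparison principle. So the solution
operators do not increase distances in the supremum norm, and changing $h$ by at most
$\eta$ changes $V$ by at most $\eta T$.

For a symmetric matrix $S$, let $S^-\ge0$ be its negative part. The differential
inequality in the next lemma says that $U$, evaluated at the difference of two
trajectories with a common drift, is a submartingale for every adapted coupling of
their noises. That such couplings can be inefficient for degenerate diffusions was
shown in \cite{BK}, see also \cite{BCS}. Here the obstruction comes from the large
number of modes.

\begin{lemma}\label{lem-U}
There is an absolute constant $c_1>0$ such that, for every $\eps\in(0,1/2)$, there
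are a finite set $I_0$, a vector $D^0\in\R^{I_0}$ with $|D^0|=\eps$, and a smooth
function $U:[0,1]\times\C^{I_0}\to[0,2]$ with bounded derivatives, satisfying
\[
\partial_tU\ge2\Tr(E_t^*\nabla^2U\,E_t)^-,\qquad U(0,D^0)-U(1,0)\ge c_1 .
\]
\end{lemma}

\begin{proof}
Choose $s\in(0,1/2)$ with $\eps^{2s}\ge3/4$, and $\eps_0<\eps$ with
$\eps_0^{2s}=1/4$. Set $d=2-s$. We first use the modes $1,\dots,N$ and define
\[
\rho_n=(\eps_0^2+N|D_n|^2)^{1/2},\qquad\Gamma=\frac1N\sum_{n=1}^N\rho_n^d,\qquad
F=f(\Gamma)-\frac14 .
\]
Here $f(r)=r^{2s/d}$ for $r\le1$, and $f'(r)=\chi(r)(r^{2s/d})'$ for all $r>0$. The
cutoff $\chi$ is fixed, smooth and nonincreasing, equal to $1$ on $(0,1]$ and to $0$
on $[2,\infty)$. Then $f$ is concave and nondecreasing. The function $F$ is smooth
and constant outside a compact set, with $0\le F\le7/4$ and $F(0)=0$. For
$D^0=\eps N^{-1/2}(1,\dots,1)$ we have $F(D^0)\ge1/2$.

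Let $\Theta(t,D)=\Tr(E_t^*\nabla^2F\,E_t)^-$, and let a bar denote the mean over the
period $t\in[0,2]$. We claim that, with an absolute constant $C_0$,
\begin{equation}\label{mean}
\overline\Theta\le C_0F+o(1)\qquad\text{as }N\to\infty,\text{ uniformly in }D .
\end{equation}
Set $c_n=\sqrt N\operatorname{Re}(e^{\ii\pi nt}D_n)/\rho_n\in[-1,1]$. The first two
derivatives of $\Gamma$ in the direction $E_tw$ are
\[
\Gamma'=\frac d{\sqrt N}\sum_n\rho_n^{d-1}c_nw_n=:\<P,w\>,\qquad
\Gamma''=d\sum_n\rho_n^{d-2}(1-sc_n^2)w_n^2\ge d(1-s)\sum_n\rho_n^{d-2}w_n^2 .
\]
The second derivative of $F$ is $f'\Gamma''-|f''|\<P,w\>^2$. For $\Gamma\le2$,
Jensen's inequality gives $|P|^2\le8$, and hence $\Theta\le8|f''(\Gamma)|$. This
proves \eqref{mean} where $\Gamma\ge1$, since there $F\ge3/4$ and $|f''|$ has an
absolute bound.

Let now $\Gamma\le1$, and note that $\Gamma\ge\eps_0^d$. Split $P=P_1+P_2$, where
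$P_1$ keeps the coordinates in $I_1=\{n:\rho_n\le N^{1/8}\}$. Then
$|P_2|^2\le4N^{-s/8}$. By the Cauchy-Schwarz inequality,
\[
\<P_1,w\>^2\le\frac d{1-s}\,\Sigma(t)\,\Gamma'',\qquad
\Sigma(t)=\frac1N\sum_{n\in I_1}\rho_n^dc_n^2 .
\]
Since $c_n^2\le\cos^2(\pi nt+\arg D_n)$,
\[
2\Sigma(t)\le\Gamma+\frac1N\sum_{n\in I_1}\rho_n^d\cos(2\pi nt+2\arg D_n).
\]
By orthogonality, the last term has mean square at most $N^{-1/2}$. Fix $\eta_0>0$
with $(1+\eta_0)^2(2-3s)\le2-2s$. By Chebyshev's inequality,
$2\Sigma(t)\le(1+\eta_0)\Gamma$ outside a fraction $C_\eps N^{-1/2}$ of the times.
We also have $|f''|=(2-3s)f'/(d\,\Gamma)$. So, at the good times,
\[
(1+\eta_0)|f''|\<P_1,w\>^2\le(1+\eta_0)^2\,\frac{2-3s}{2-2s}\,f'\Gamma''\le f'\Gamma'' .
\]
The second derivative of $F$ is then at least $-(1+1/\eta_0)|f''|\<P_2,w\>^2$, and
$\Theta\le C_\eps N^{-s/8}$. At the other times $\Theta\le C_\eps$. This proves
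\eqref{mean}.

It remains to remove the mean, which we do with a corrector as in \cite{Ev}. Let
$\eta=e^{-2C_0}/40$, and fix $N$ so that the error in \eqref{mean} is at most
$\eta$. Take a smooth function $\Theta_1$, $2$-periodic in $t$ and compactly
supported in $D$, with $|\Theta_1-\Theta|\le\eta$. The function
$\Psi(t,D)=\int_0^t(\Theta_1(r,D)-\overline{\Theta}_1(D))dr$ is periodic in $t$. For
an integer $\kappa$, use the modes $I_0=\{\kappa,2\kappa,\dots,N\kappa\}$. This
replaces $E_t$ by $E_{\kappa t}$. Set
\[
U(t,D)=e^{2C_0(t-1)}\Big(F(D)+\frac2\kappa\Psi(\kappa t,D)\Big)+7\eta t+\eta .
\]
For these modes, uniformly in $(t,D)$,
\begin{align*}
\Tr(E_t^*\nabla^2U\,E_t)^-&=e^{2C_0(t-1)}\Theta(\kappa t,D)+O(1/\kappa),\\
\partial_tU&\ge2e^{2C_0(t-1)}\Theta(\kappa t,D)+\eta-O(1/\kappa).
\end{align*}
For $\kappa$ large, $U$ has all the required properties with $c_1=e^{-2C_0}/4$.
\end{proof}

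\begin{proof}[Proof of Theorem \ref{thm-counter}]
We may assume $\eps<1/2$. Take $I_0,D^0,U$ from Lemma \ref{lem-U}. We build a game
in which the minimizer may cancel the noise, while the maximizer may bet on what the
minimizer does. Bets given by quadratic polynomials also appear in the games of
\cite{KS}.

\emph{Step 1: a discrete game.} Let $\delta=1/L$ with $L$ a large integer, and set
$t_k=k\delta$ and $\mathcal W=\{b\in\R^{I_0}:|b|\le\delta^{2/5}\}$. In Steps 1 and 2
the constants do not depend on $\delta$. The values of
$(E_t^*\nabla U,(E_t^*\nabla^2U\,E_t)^-)$ form a bounded set. Let
$(P_j,S_j)_{1\le j\le J}$ be a $\delta$-net in it, and define the bets
\[
\chi_j(b)=\<P_j,b\>+\<S_jb,b\>-\delta\Tr S_j .
\]
They are convex, $|\chi_j|\le1$ on $\mathcal W$ for small $\delta$, and
$\E\chi_j(w)=0$ for $w\sim\mathcal N(0,\delta\,\mathrm{Id})$.

The state is $(D,Y)$, where $Y=(Y^0,\dots,Y^{L-1})\in(\R^J)^L$ records the unpaid
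bets. Let $\mathbf 1_1,\dots,\mathbf 1_J$ be the basis of $\R^J$ and $\mathbf 1_0=0$.
With $E=E_{t_{k+1}}$, round $k\in\{0,\dots,L-1\}$ has three stages.
\begin{enumerate}
\item The maximizer chooses a probability $\lambda$ on $\{0,\dots,J\}$, adds
$\sum_j\lambda_j\mathbf 1_j$ to $Y^k$, and pays $1-\lambda_0$.
\item The vector $Ew$ is added to $D$, where $w\sim\mathcal N(0,\delta\,\mathrm{Id})$
is independent of the past.
\item The minimizer chooses a probability $\mu$ on $\{0,\dots,J\}\times\mathcal W$,
subtracts $\int(Eb,\mathbf 1_j)\,d\mu$ from $(D,Y^k)$, and pays
$\int_{\{j\ne0\}}(1+\chi_j(b))\,d\mu\ge0$.
\end{enumerate}
Let $\Delta(Y)$ be the sum of the positive parts of all coordinates of $Y$. At the
end the minimizer pays
\[
V_L(D,Y)=U(1,D)+4\min(\Delta(Y),2)\in[0,10].
\]
The value $V_k$ before round $k$ is defined backwards, by an infimum, an expectation
and a supremum. These operations commute with translations and do not increase
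supremum distances. So they preserve the Lipschitz bounds of $V_L$ in $D$ and in $Y$.

\emph{Step 2: its value.} Starting from $(0,0)$, let the minimizer answer with
$\mu=\lambda\otimes\delta_w$ if $w\in\mathcal W$. The state returns to $(0,0)$, and
the net payment is $\sum_{j\ge1}\lambda_j\chi_j(w)$. If $w\notin\mathcal W$, let him
take $\mu=\lambda\otimes\delta_0$, which leads to $(Ew,0)$. Since the bets have mean
zero,
\[
V_k(0,0)\le V_{k+1}(0,0)+C\,\E\big[(1+|w|^2)1_{\{w\notin\mathcal W\}}\big]
\le V_{k+1}(0,0)+C\delta^2 .
\]
Hence $V_0(0,0)\le U(1,0)+C\delta$.

Next we show by backward induction that
\begin{equation}\label{induction}
V_k(D,Y)\ge U(t_k,D)+2\Delta(Y)-C(L-k)\delta^{6/5}
\end{equation}
whenever $\Delta(Y)\le2$ and $Y^k=\dots=Y^{L-1}=0$. This is clear for $k=L$. If
$\Delta(Y)\ge1$, the maximizer stops betting. Then $\Delta(Y)$ no longer changes, and
he receives at least $4\Delta(Y)\ge2+2\Delta(Y)$, as required.

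Let $\Delta(Y)<1$. Let $(P,S)$ be the value of $(E^*\nabla U,(E^*\nabla^2U\,E)^-)$
at $(t_{k+1},D)$. The maximizer puts all his mass on an index $j$ with $(P_j,S_j)$
within $\delta$ of $(P,S)$. For an answer $\mu$, set $\bar b=\int b\,d\mu\in\mathcal W$
and $\iota=1-\mu(\{j\}\times\mathcal W)$. Then $\Delta$ increases by exactly
$\iota$, so it remains at most $2$. Since $0\le1+\chi_j\le2$ and $\chi_j$ is convex,
the net payment to the maximizer is at least $\chi_j(\bar b)-2\iota$. The loss
$2\iota$ cancels with the increase of $2\Delta$. By Taylor's formula,
\[
U\big(t_{k+1},D+E(w-\bar b)\big)+\chi_j(\bar b)
\ge U(t_{k+1},D)+\<P,w\>-\<Sw,w\>-\delta\Tr S-C(|w|^3+\delta^{6/5}).
\]
The right side does not depend on $\mu$. By Lemma \ref{lem-U}, its expectation is at
least
\[
U(t_{k+1},D)-2\delta\Tr S-C\delta^{6/5}\ge U(t_k,D)-C\delta^{6/5}.
\]
This proves \eqref{induction}. Consequently
\[
V_0(D^0,0)-V_0(0,0)\ge c_1-C\delta^{1/5}.
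\]

\emph{Step 3: the game as a Hamiltonian.} To each coordinate of $Y$ assign a
different mode $n\notin I_0$ that is a multiple of $2L$. Identify the coordinate
with $\operatorname{Re}D_n/R$, where $R$ is large. For these modes
$e^{-\ii\pi nt_k}=1$ for all $k$. Let $I$ be the set of all modes in use. A move made
at a grid time $\bar t$ is then an operator
\begin{equation}\label{move}
\varphi\longmapsto\operatorname*{ext}_\mu\Big\{\varphi\Big(\cdot+E_{\bar t}\int B_0\,d\mu\Big)
+\int c\,d\mu\Big\}.
\end{equation}
Here $\mu$ ranges over the probabilities on a compact set $\mathcal A$, the maps
$B_0:\mathcal A\to\R^I$ and $c:\mathcal A\to\R$ are continuous, and ``ext'' is a
maximum or a minimum. In both cases $\operatorname{ext}_{\mathcal A}c=0$.

Let $\delta'<\delta/2$. In round $k$, give the interval $[t_k,t_k+\delta']$ to the
maximizer and the interval $[t_{k+1}-\delta',t_{k+1}]$ to the minimizer. On each of
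them take a continuous probability density $\varrho$ vanishing at the endpoints, and
set
\[
h(t,z)=\varrho(t)\operatorname*{ext}_{a\in\mathcal A}\{\<z,B_0(a)\>+c(a)\}.
\]
Elsewhere set $h=0$. Then $h$ is continuous, Lipschitz in $z$, and $h(t,0)=0$.

On each of these intervals only one player acts. By \eqref{ito}, the solution of
\eqref{rot} there is the value of the control problem with drift
$\varrho(t)B_0(a_t)$ and running payment $\varrho(t)c(a_t)$. Let $\mu$ be the image
of $\varrho(t)dt$ under $t\mapsto a_t$. The payment is $\int c\,d\mu$. The
displacement is $E_{\bar t}\int B_0\,d\mu+O(\sqrt{\delta'})$ in $L^1$, uniformly over
controls. Every $\mu$ is produced by a deterministic control. So, on Lipschitz
functions, the solution operator differs from \eqref{move} by $O(\sqrt{\delta'})$.

Between the two moves, \eqref{rot} adds the noise $\int E_t\,dW_t$. In the modes of
$I_0$ it differs from $E_{t_{k+1}}(W_{t_{k+1}}-W_{t_k})$ by
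$O(\delta^{3/2}+\sqrt{\delta'})$ in $L^1$. In each coordinate of $Y$ it has standard
deviation at most $1/R$. Let $V$ solve \eqref{rot} on $[0,1]$ with final datum
$V_L$. Summing the errors over all stages,
\[
\|V(0,\cdot)-V_0\|_\infty\le C\delta^{1/2}+C_\delta/R+C_{\delta,R}\sqrt{\delta'} .
\]
Choose $\delta$, then $R$, then $\delta'$, so that $V(0,D^0)-V(0,0)\ge3c_1/4$. Here
$D^0$ is extended by zero to $I$.

\emph{Step 4: scaling.} Replace $h$ by $\operatorname{sgn}(h)(|h|-c_1/8)^+$. The
difference above remains at least $c_1/2$. Then replace $V$ by $V/10$ and $h$ by
$h(t,10z)/10$. Now the final datum has values in $[0,1]$, and the difference is at
least $c_*=c_1/20$. The function $h$ has some Lipschitz constant $\Lambda$ and
vanishes for $|z|\le z_0$, for some $z_0>0$.

Let $1/T$ be an integer, and replace each mode $n$ by $n/T$. The function
$V(t/T,D/\sqrt T)$ solves \eqref{rot} on $[0,T]$ with the Hamiltonian
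$T^{-1}h(t/T,\sqrt Tz)$. This Hamiltonian has Lipschitz constant $\Lambda T^{-1/2}$
and vanishes for $|z|\le z_0T^{-1/2}$. Since $l>1$, we have
$\Lambda T^{-1/2}\le(z_0T^{-1/2})^l$ for small $T$, which gives the required bound on
its increments. Take for $\xi$ the vector with coordinates $\sqrt TD^0$.
\end{proof}

\begin{remark}
Two questions remain open. Theorem \ref{thm-counter} disproves the a priori estimate
for non concave Hamiltonians, but it does not decide whether a $B$-differentiable
solution exists for every bounded continuous final datum. For concave Hamiltonians,
we do not know whether point 3 of Hypothesis \ref{hyp-data} can be dropped when
$3/4\le\alpha<1$.
\end{remark}

\end{document}
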